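\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp $L^p$ to $L^{p'}$ estimates for hyperbolic equations in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugimoto raised the problem of finding how many derivatives the Fourier multiplier $e^{i\varphi(\xi)}$ loses as a map from $L^p(\R^3)$ to $L^{p'}(\R^3)$, when $\varphi$ is homogeneous of degree one and the surface $\varphi=1$ has degenerate curvature. We find the critical number of derivatives for every real analytic $\varphi$ and every $1\le p\le 2$, in terms of a Newton polygon. We also obtain the sharp $L^p$ to $L^{p'}$ decay exponent for any frequency localized dispersive equation in the plane with real analytic symbol. The proof combines resolution of singularities, Van der Corput estimates along curves, and $\ell^2$ decoupling.
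\end{abstract}

\section{Background and the statements of Theorems 1.1 and 1.2.}

Let $\varphi$ be a positive real analytic function, homogeneous of degree one, on an open cone in $\R^3$, and let $\Sigma=\{\xi:\varphi(\xi)=1\}$. Our subject is the operator
\[ Tf=\mathcal F^{-1}\big(e^{i\varphi(\xi)}a(\xi)\hat f(\xi)\big). \tag{1.1}\]
The amplitude $a$ is smooth, is supported in the cone away from the origin, and is homogeneous of degree $-k$ for large $|\xi|$. Apart from translations and low frequency terms, the solution of a homogeneous strictly hyperbolic equation with constant coefficients in three space variables is a finite sum of such operators applied to the data. Given $1\le p\le 2$, we will find the infimum of the $k$ for which $T$ maps $L^p$ to $L^{p'}$.

By a partition of unity it is enough to work in a narrow cone about a point $\xi_0\in\Sigma$. After a linear change of variables, $\xi_0=\nabla\varphi(\xi_0)=(0,0,1)$. Then
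\[ \varphi(\xi)=\xi_3+\xi_3\,\phi(\xi_1/\xi_3,\xi_2/\xi_3), \tag{1.2}\]
where $\phi(x_1,x_2)$ is real analytic with $\phi(0)=0$ and $\nabla\phi(0)=0$. The function describing $\Sigma$ as a graph over its tangent plane at $\xi_0$ is $\phi$ times a nonvanishing analytic function. We assume that $\phi\not\equiv0$.

The Newton polygon of $\phi$ is the convex hull of the quadrants $(i,j)+[0,\infty)^2$, taken over the monomials $x_1^ix_2^j$ in its Taylor series. The Newton distance is the number $d$ such that $(d,d)$ is on the boundary of the polygon, and the principal face is the smallest face containing that point. The height $h$ is the supremum of the Newton distances in all local analytic coordinate systems, so $h\ge d\ge1$. Coordinates attaining the supremum are called adapted. By Varchenko's algorithm ([V], see also [IM1] and Chapter 1 of [IM2]), after a linear change of the $x$ variables one of the following holds.

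\medskip
\noindent{\bf Case I.} The coordinates are adapted, so that $d=h$.

\medskip
\noindent{\bf Case II.} The principal face is a compact edge on a line $i+mj=N$, where $m\ge2$ is an integer and $N=(1+m)d$. The sum $P$ of the Taylor terms of $\phi$ on this line vanishes to an order $B>d$ along a curve $x_2=bx_1^m$ with $b$ real and nonzero. There is a real analytic $\psi(x_1)=bx_1^m+O(x_1^{m+1})$ such that the coordinates $(x_1,y)=(x_1,x_2-\psi(x_1))$ are adapted.
\medskip

In Case II, let $N(\alpha)$ be the minimum of $i+\alpha j$ over the monomials $x_1^iy^j$ in the Taylor series of $\phi^*(x_1,y)=\phi(x_1,y+\psi(x_1))$. Thus $N(m)=N$. For $0\le\theta\le1$ we define
\[ s(\theta)=\frac{1-\theta}{h}\ \ \text{in Case I},\qquad
s(\theta)=\inf_{\alpha\ge m}\frac{1+\alpha-\theta(1+m)}{N(\alpha)}\ \ \text{in Case II}. \tag{1.3}\]

\noindent The main result is the following.

\begin{theorem}
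Let $1\le p\le2$ and let $k_p=6\big(\frac1p-\frac12\big)-s\big(\frac2{p'}\big)$.

\noindent{\bf 1)} There is a conic neighborhood $\Gamma$ of $\xi_0$ such that if $a$ is supported in $\Gamma$ and $k>k_p$, then $T$ is bounded from $L^p(\R^3)$ to $L^{p'}(\R^3)$.

\noindent{\bf 2)} Suppose $a(t\xi_0)\ne0$ for large $t$. If $T$ is bounded from $L^p(\R^3)$ to $L^{p'}(\R^3)$, then $k\ge k_p$.
\end{theorem}

\noindent Part 1 will be deduced from a dispersive estimate in the plane.

\begin{theorem}
Let $1\le p\le2$. If $\chi\in C_c^\infty(\R^2)$ is supported near enough to the origin, then for each $\sigma<s(2/p')$ one has
\[ \big\|\mathcal F^{-1}(e^{i\lambda\phi}\chi\hat f)\big\|_{L^{p'}(\R^2)}\le C_\sigma\lambda^{-\sigma}\|f\|_{L^p(\R^2)},\qquad\lambda\ge2. \tag{1.4}\]
If $\chi(0)\neq0$, then $(1.4)$ is false for each $\sigma>s(2/p')$.
\end{theorem}

The theorems do not decide the endpoints $k=k_p$ and $\sigma=s(2/p')$, and we do not treat higher dimensions.

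We record some properties of $s(\theta)$. In Case II we have $mB\le N=(1+m)d$ and $B>d$, so
\[ 0\le N-mB<d,\qquad 2\le B\le\tfrac32d. \tag{1.5}\]
The monomial $x_1^{N-mB}y^B$ occurs in $\phi^*$, so $N(\alpha)\le N+(\alpha-m)B$ for all $\alpha>0$. For $\alpha<m$ this gives $N(\alpha)\le(1+\alpha)d$. Since $h=\sup_{\alpha>0}N(\alpha)/(1+\alpha)$, it follows that $s(0)=1/h$. For $\alpha\ge m$ the same bound shows that the quotient in $(1.3)$ is at least $\min\{(1-\theta)/d,\,1/B\}$, and at $\alpha=m$ the quotient equals $(1-\theta)/d$. Hence in both cases
\[ s(\theta)\le s(0)=\frac1h,\qquad s(\theta)\le\frac{1-\theta}d,\qquad s(\theta)=\frac{1-\theta}{d}\ \text{ if }\theta\ge\frac13. \tag{1.6}\]
In particular $k_p=(6-\frac2d)(\frac1p-\frac12)$ whenever $p\ge\frac65$.

The exponent can also be described without coordinates. The proofs show that $s(\theta)$ is the supremum of the $\sigma$ for which
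\[ |\{x\in R:|\phi(x)|<\epsilon\}|\le C\epsilon^\sigma|R|^\theta \tag{1.7}\]
for all $0<\epsilon<1$ and all sufficiently small rectangles $R$ centered at the origin.

\medskip
\noindent{\bf Example 1.}

If $\Sigma$ has nonzero Gaussian curvature at $\xi_0$, we are in Case I with $h=1$. We recover the exponent $k_p=4(\frac1p-\frac12)$ of the wave equation.

\medskip
\noindent{\bf Example 2.}

Let $\phi=(x_2-x_1^m)^B+x_1^n$ with $m,B\ge2$ and $n>mB$. Then $N(\alpha)=\min(\alpha B,n)$ and
\[ s(\theta)=\min\Big\{\frac{(1-\theta)(m+1)}{mB},\ \frac1B+\frac{1-\theta(m+1)}n\Big\}. \]
For $B=2$ this is the exponent found in [II].

\medskip
\noindent{\bf Example 3.}

In Case II, consider the region $\{(i,j):i+\alpha j\ge N(\alpha)\text{ for all }\alpha\ge m\}$. For $\theta<1$, the ray from the origin through $(1-\theta(1+m),1)$ enters this region at a point with second coordinate $1/s(\theta)$. So each edge of the region above the line $i=j$ contributes a linear piece to the graph of $s$. For instance, let $y=x_2-x_1^2$ and $\phi=y^{M}\prod_{l=1}^n(y-x_1^{2+l})$ with $M>\sum_{l=1}^n(2+l)$. Then $k_p$ has $n+2$ linear pieces as a function of $1/p$.

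\medskip
\noindent{\bf Some history.}

The estimates for the wave equation go back to Strichartz [Str] and Brenner [Br]. Sugimoto bounded $k_p$ in terms of orders of contact, for convex $\Sigma$ in [Su1] and for nonconvex $\Sigma$ in [Su2]. In [Su3] he studied real analytic surfaces in $\R^3$, obtained the optimal exponent for certain classes of them, and left the question of optimality open beyond those classes. Ikromov and Ikromova [II] treated points at which one principal curvature is nonzero, and showed that $k_p$ need not be linear in $1/p$. Surfaces of height at most two are treated in [AI].

When $p=1$, and for all $p$ in Case I, the upper bound is a direct consequence of the theorems of Varchenko [V] and Karpushkin [K]. The main point of this paper is Case II with $1<p<2$, which to our knowledge was open for heights greater than two. Our proof covers all heights and does not use [II] or [AI].

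The region in Example 3 is the augmented Newton polyhedron from Ikromov and M\"uller's work [IM2] on Fourier restriction. We follow them in separating a neighborhood of the curve $x_2=bx_1^m$ from its complement. Decomposing according to the distance to Puiseux roots goes back to Phong and Stein [PS]. As in [G], after resolving singularities we apply the Van der Corput lemma along curves whose components have distinct leading exponents.

\section{The proof of part 1 of Theorem 1.1.}

\subsection{Outline and first reductions.}

From now on $\theta=2/p'$, so that $k_p=3(1-\theta)-s(\theta)$. Let $[M]_\theta$ be the norm from $L^p$ to $L^{p'}$ of the operator with Fourier multiplier $M$. Then $[M]_0\sim\sup|\hat M|$ and $[M]_1=\sup|M|$, and $\log[M]_\theta$ is convex in $\theta$ by the Riesz--Thorin theorem. For an invertible linear map $L$ we have $[M\circ L^{-1}]_\theta=|\det L|^{1-\theta}[M]_\theta$. Multiplying $M$ by a fixed Schwartz function increases $[M]_\theta$ by at most a constant factor.

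We write $X\lesssim Y$ if $X\le CY$, and $X\lessapprox Y$ if $X\le C_\epsilon\lambda^\epsilon Y$ for all $\epsilon>0$. Fix a bump function $\chi_0$ supported in $[-2,2]$ and equal to 1 on $[-1,1]$. Fix also a bump function $\chi_1$ supported in $[\frac12,2]$ with $\sum_j\chi_1(2^jt)=1$ for $t>0$.

We first check that $(1.4)$ implies part 1 of Theorem 1.1. Split $a$ dyadically in $\xi_3$. The term $\xi_3$ in $(1.2)$ only produces a translation. So after scaling, the piece with $\xi_3\sim\lambda$ has norm at most $C\lambda^{3(1-\theta)-k}[M]_\theta$, where
\[ M(\xi',t)=e^{i\lambda t\phi(\xi'/t)}\chi(\xi'/t)\chi_1(t) \]
and $\chi=1$ on the cross section of $\Gamma$. Let $T_t$ be the operator on $\R^2$ with multiplier $M(\cdot,t)$. By $(1.4)$ its norm is $O(\lambda^{-\sigma})$. Let $f_t(y')$ be the Fourier transform of $f(y',y_3)$ in $y_3$, with $t$ restricted to $[\frac12,2]$. The inequalities of Hausdorff--Young, Minkowski and H\"older give
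\[ \|\mathcal F^{-1}(M\hat f)\|_{p'}\lesssim\|T_tf_t\|_{L^{p'}_{y'}L^p_t}\le\|T_tf_t\|_{L^p_tL^{p'}_{y'}}\lesssim\lambda^{-\sigma}\|f_t\|_{L^p_{y'}L^{p'}_t}\lesssim\lambda^{-\sigma}\|f\|_p. \]
The dyadic pieces can therefore be added if $k>3(1-\theta)-\sigma$. It remains to prove that
\[ [e^{i\lambda\phi}\chi]_\theta\lessapprox\lambda^{-s(\theta)}. \tag{2.1}\]
By $(1.6)$ and interpolation with $\theta=1$, we may assume that $0\le\theta\le\frac13$.

In Case II we will divide a neighborhood of the curve $x_2=bx_1^m$ into thin curved strips, and estimate each strip at $\theta=0$ and at $\theta=\frac13$. Both estimates will be expressed through the size of one and the same sublevel set of $\phi$, which depends on the strip. Interpolating before adding up the strips is what produces the corners of $s(\theta)$.

We use two known estimates. The first is the Van der Corput lemma ([St], Chapter VIII).

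\begin{lemma}
If $\Psi$ is smooth and real valued, $l\in\{2,3\}$, and $|\Psi^{(l)}|\ge K>0$ on an interval $I$, then
\[ \Big|\int_Ie^{i\Psi}A\Big|\le CK^{-1/l}\Big(\sup_I|A|+\int_I|A'|\Big). \]
\end{lemma}

\begin{lemma}{\rm([K], [V])}
Let $f$ be real analytic near $0\in\R^2$, with $f(0)=0$, $\nabla f(0)=0$ and height $h_f<\infty$. Let $W$ be a small complex neighborhood of $0$. There are a real neighborhood $U$ of $0$ and a $\delta>0$ with the following property. If $g$ is holomorphic on $W$, real at real points, and $\sup_W|g|<\delta$, then for $A\in C_c^\infty(U)$ and $\lambda\ge2$,
\[ [e^{i\lambda(f+g)}A]_0\le C\lambda^{-1/h_f}\log\lambda. \]
The constant depends on $f$, $W$ and bounds for finitely many derivatives of $A$.
\end{lemma}

Karpushkin's theorem covers the small linear terms in the phase of the Fourier transform. The remaining ones are handled by integration by parts once $U$ and $\delta$ are small. In Case I, Lemma 2.2 and interpolation with $\theta=1$ already give $(2.1)$. For the rest of Section 2 we are in Case II.

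\subsection{The estimate away from the curve $x_2=bx_1^m$.}

Let $c_1>0$ be a small constant, to be fixed in Section 2.5, and put
\[ \zeta(x)=\chi_0\Big(\frac{x_2-bx_1^m}{c_1x_1^m}\Big),\qquad\lambda_j=2^{-jN}\lambda. \]
We set $\zeta=0$ where $x_1=0$, so that $\zeta$ is smooth off the origin.

\begin{lemma}
One has $[e^{i\lambda\phi}\chi(1-\zeta)]_\theta\lessapprox\lambda^{-(1-\theta)/d}$.
\end{lemma}

\begin{proof}
Let $x^0$ be a point off the curve $x_2=bx_1^m$. We claim that $P$ minus its first order Taylor polynomial at $x^0$ has height at most $d$ at $x^0$. Write
\[ P=c\,x_1^e(x_2-bx_1^m)^B\prod_{l=1}^{B'}(x_2-b_lx_1^m),\qquad b_l\ne b. \]
By $(1.5)$, $e+mB'=N-mB<d$.

Suppose $d\ge2$. The height of a function never exceeds its order of vanishing, so we are done unless the Hessian matrix of $P$ is zero at $x^0$. In that event Euler's identity, applied to the quasihomogeneous polynomials $\partial_1P$, $\partial_2P$ and $P$, shows that all three vanish at $x^0$. The order of $P$ at $x^0$ is at most $\max(e,B')<d$.

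Suppose $d<2$. Then $B=2$, $B'=0$ and $e\in\{0,1\}$. If $e=1$ and $x^0_1=0$, the Hessian at $x^0$ is nondegenerate and the height is 1. Otherwise $\eta=\partial_2P(x^0)$ is nonzero, and near $x^0$
\[ P-\eta x_2=cx_1^e\Big(x_2-bx_1^m-\frac{\eta}{2cx_1^e}\Big)^2-\frac{\eta^2}{4c}x_1^{-e}-\eta bx_1^m. \]
So after subtracting affine terms and changing coordinates, $P$ has the form $\pm y_2^2\pm y_1^n$, of height $2n/(n+2)$. If $e=0$ then $n\le m$, while $d=2m/(m+1)$. If $e=1$ then $d\ge\frac53$, and $n\le3$ because the second and third derivatives of a nontrivial combination of $x_1^{-1}$ and $x_1^m$ have no common zero. This proves the claim.

Now decompose $\chi(1-\zeta)$ dyadically for the dilations $(2^{-j}x_1,2^{-jm}x_2)$, and rescale each piece. Only large $j$ occur. The rescaled amplitudes have bounded derivatives, and lie in a fixed compact set which misses the curve. The rescaled phase is $\lambda_j(P+g_j)$, where $g_j\to0$ uniformly on bounded subsets of $\mathbb C^2$. By the claim, Lemma 2.2 and a finite partition of unity,
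\[ [e^{i\lambda\phi}\chi(1-\zeta)]_0\lesssim\sum_j2^{-j(1+m)}(1+\lambda_j)^{-1/d}\log(2+\lambda_j)\lessapprox\lambda^{-1/d}. \]
Interpolation with $\theta=1$ finishes the proof.
\end{proof}

\subsection{Resolution of singularities near the curve.}

Replacing $x_1$ by $-x_1$ does not change $s(\theta)$, so we only consider $x_1>0$. For a small $c_0>0$, let $D$ be the set where $x_1>0$ is small and $|x_2-bx_1^m|\le c_0x_1^m$. The function $x_1^{-N}\phi(x_1,x_1^m(b+w))$ is analytic in $(x_1,w)$, and on $x_1=0$ it has a zero of order $B$ at $w=0$. We apply the Weierstrass preparation theorem and Puiseux's theorem to this function and to its second $w$ derivative. With $y=x_2-\psi(x_1)$, we obtain on $D$
\[ \phi=U_0\,x_1^{N-mB}\prod_{l=1}^B(y-y_l(x_1)),\qquad
\partial_2^2\phi=U_2\,x_1^{N-mB}\prod_{l=1}^{B-2}(x_2-q_l(x_1)). \tag{2.2}\]
Here $U_0$ and $U_2$ are nonvanishing analytic functions of $(x_1,x_2/x_1^m)$. The $y_l$ and $q_l$ are convergent Puiseux series with complex coefficients, with $y_l=o(x_1^m)$ and $q_l=bx_1^m+o(x_1^m)$. If $\alpha_l\in(m,\infty]$ is the order of $y_l$, then
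\[ N(\alpha)=N-mB+\sum_{l=1}^B\min(\alpha,\alpha_l),\qquad\alpha\ge m. \tag{2.3}\]
Let $D_j$ be the part of $D$ where $\frac12\le2^jx_1\le2$.

\begin{lemma}
If $0<\sigma<s(\theta)$, then $\int_{D_j}|\phi|^{-\sigma}\,dx\le C_\sigma2^{-j(1+m)\theta}$.
\end{lemma}

\begin{proof}
Suppose $n$ of the roots $y_l$ have the same leading term $cx_1^\alpha$, with $c$ real and nonzero. We show that $n\le h$. If $\alpha$ is not an integer, conjugating the Puiseux series gives $n$ further roots, so $2n\le B\le\frac32h$. Suppose $\alpha$ is an integer. Let $n_0$ be the number of $l$ with $\alpha_l>\alpha$, and $n_1$ the number with $\alpha_l\ge\alpha$, so that $n\le n_1-n_0$. If $n_1\le h$ we are done. If $n_0\ge h$ then $n\le B-h\le h/2$. If $n_0<h<n_1$, the edge of the Newton polygon of $\phi^*$ corresponding to $\alpha$ is the principal face. By Theorem 3.3 of [IM1], if in adapted coordinates the principal face is a compact edge and $\alpha$ is an integer, then the real roots of the edge polynomial have multiplicity at most $h$. So again $n\le h$.

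Consequently, at any point of $D$ at most $h$ of the ratios $|y-y_l|/\max(|y|,|y_l|)$ are below a suitable small constant. Fix $x_1$ and consider the $y$ with $|y|\sim x_1^\alpha$, where $\alpha\ge m$. By $(2.2)$ and $(2.3)$,
\[ |\phi|^{-\sigma}\lesssim x_1^{-\sigma N(\alpha)}\Big(1+\sum_l\Big|\frac{y}{y-{\rm Re}\,y_l}\Big|^{\sigma h}\Big). \]
We have $\sigma h<1$ by $(1.6)$, so the integral over these $y$ is $O(x_1^{\alpha-\sigma N(\alpha)})$. Put $\delta=1-\sigma/s(\theta)>0$. By $(1.3)$,
\[ 1+\alpha-\sigma N(\alpha)\ge\theta(1+m)+\delta\big(1+\alpha-\theta(1+m)\big)\ge\theta(1+m)+\delta(\alpha-m). \]
Adding over $x_1^{\alpha-m}=1,\frac12,\frac14,\dots$ gives $\int|\phi|^{-\sigma}dx_2\lesssim x_1^{\theta(1+m)-1}$. Now integrate in $x_1$.
\end{proof}

\subsection{Multipliers supported on curved strips.}

Let $0<r\le1$, $\Lambda\ge1$ and $\mu,\nu\ge0$. We consider multipliers $M(u,z)$ of the form
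\[ M(u,\rho(u)+rv)=e^{i(\mu\beta_0(u)+\nu\beta_1(u)v+\Lambda F(u,v))}\,\omega(u,v). \tag{2.4}\]
The real functions $\rho,\beta_0,\beta_1$ are defined on $[\frac14,4]$. The real function $F$ is defined on a rectangle $I\times J\subset[\frac13,3]\times[-20,20]$ with sides comparable to 1. The amplitude $\omega$ is supported in $I\times J'$, where $J'$ is the middle half of $J$. We assume that these functions and their derivatives of each order are $O(1)$, and that
\[ |\rho''|\gtrsim1,\qquad|\beta_1'|\gtrsim1,\qquad|\beta_0''\rho'''-\beta_0'''\rho''|\gtrsim1,\qquad|F_{vv}|\gtrsim1. \tag{2.5}\]
Constants in this subsection do not depend on $r,\Lambda,\mu,\nu$.

Let $v_c(u,w)\in J$ be the solution of $F_v(u,v)=w$ when there is one. Let $\kappa$ be a bump function supported in the interior of $J$ and equal to 1 on the middle three quarters of $J$. Put $G(u,w)=\kappa(v_c)(F(u,v_c)-wv_c)$, and $G=0$ when $v_c$ does not exist. Then $G$ has bounded derivatives on $I\times\R$, and
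\[ \int e^{i\Lambda(F(u,v)-wv)}\omega(u,v)\,dv=\Lambda^{-1/2}e^{i\Lambda G(u,w)}A(u,w),\qquad|A|+|\nabla A|\lesssim(1+|w|)^{-2}. \tag{2.6}\]
When $v_c$ lies in the middle three quarters of $J$, this is stationary phase with parameters. Otherwise $|F_v-w|\gtrsim1+|w|$ on $J'$, and it follows by repeated integration by parts. The Fourier transform of $M$ in the $z$ variable is therefore
\[ \widetilde M(u,\eta)=r\Lambda^{-1/2}e^{i\Psi(u,\eta)}A(u,w), \tag{2.7a}\]
\[ \Psi=\mu\beta_0(u)-\eta\rho(u)+\Lambda G(u,w),\qquad w=\frac{r\eta-\nu\beta_1(u)}\Lambda. \tag{2.7b}\]
To estimate $[M]_0$ we must bound $\int_I\widetilde M(u,\eta)e^{-i\tau u}du$ uniformly in $\tau$ and $\eta$. Since $w$ is monotone in $u$, the amplitude $A(u,w)$ has total variation $O(1)$ in $u$.

By the third condition in $(2.5)$, at each point the second or the third derivative of $\mu\beta_0-\eta\rho$ has size $\gtrsim\mu+|\eta|$. All its derivatives are $O(\mu+|\eta|)$, so $I$ splits into $O(1)$ intervals on each of which one fixed derivative, of order two or three, has this size. Lemma 2.1 then shows that for some $c>0$,
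\[ \max_{l=2,3}\ \sup_I\Big|\frac{d^l}{du^l}\Lambda G(u,w)\Big|\le c(\mu+|\eta|)\ \ \Longrightarrow\ \ \Big|\int_I\widetilde Me^{-i\tau u}du\Big|\lesssim r\Lambda^{-1/2}(1+\mu)^{-1/3}. \tag{2.8}\]

We will also use the decoupling theorem of Bourgain and Demeter ([BD], Theorem 1.1 and Section 7). Suppose that intervals $I_n$ of length comparable to $r^{1/2}$ have bounded overlap, and that $\hat g_n$ is supported in $\{(u,z):u\in I_n,\ |z-\rho(u)|\le Cr\}$. Then, uniformly for $\rho$ as above,
\[ \Big\|\sum_ng_n\Big\|_6\le C_\epsilon r^{-\epsilon}\Big(\sum_n\|g_n\|_6^2\Big)^{1/2}. \tag{2.9}\]

\begin{lemma}
The multiplier $(2.4)$ satisfies
\[ [M]_0\lesssim r\Lambda^{-1/2}\min\Big\{1,\ \frac\Lambda\nu,\ \Big(\frac\Lambda\mu\Big)^{1/3}\Big\},\qquad[M]_{1/3}\le C_\epsilon r^{1-\epsilon}\Lambda^{-1/3}. \]
\end{lemma}

\begin{proof}
Let $L=\max(1,\nu/\Lambda)$. Since $|\beta_1'|\gtrsim1$, we have $\int_I|A(u,w)|\,du\lesssim1/L$, and so $[M]_0\lesssim r\Lambda^{-1/2}/L$. This gives the first two terms of the minimum, and also the third if $\mu\le C\Lambda L^3$. The derivatives on the left of $(2.8)$ are $O(\Lambda L^3)$. So if $\mu>C\Lambda L^3$ with $C$ large, $(2.8)$ applies and gives the third term.

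For the second estimate, use a partition of unity in $u$ to write $M=\sum_nM_n$, with $M_n$ supported over an interval of length $r^{1/2}/100$. By $(2.7a)$ we have $[M_n]_0\lesssim r^{3/2}\Lambda^{-1/2}$. Also $[M_n]_1\lesssim1$, so $[M_n]_{1/3}\lesssim r\Lambda^{-1/3}$.

The support of $M_n$ lies in a parallelogram with sides comparable to $r^{1/2}$ and $r$. Let $P_n$ be the operator whose multiplier is a bump function equal to 1 on this parallelogram and supported in its double. The $P_n$ are uniformly bounded on $L^6$. Applying $(2.9)$ to functions of the form $P_ng_n$ and dualizing gives
\[ \Big(\sum_n\|P_nf\|_{6/5}^2\Big)^{1/2}\le C_\epsilon r^{-\epsilon}\|f\|_{6/5}. \]
Now $M\hat f=\sum_nM_n\widehat{P_nf}$, so a second use of $(2.9)$ yields $[M]_{1/3}\le C_\epsilon r^{-2\epsilon}\sup_n[M_n]_{1/3}$.
\end{proof}

\noindent When $B=2$ we need stronger bounds, and more structure is available.

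\begin{lemma}
Suppose in addition that $\nu=0$, $0\in J'$, and $F(u,0)=F_v(u,0)=0$. If $r$ is small enough in terms of $J$ and the bounds on $\rho$, $\beta_0$ and $F$, then
\[ [M]_0\lesssim r\Lambda^{-1/2}(1+\mu)^{-1/3},\qquad[M]_{1/3}\lesssim r\Lambda^{-1/2}\log(2+\mu+\Lambda/r). \]
\end{lemma}

\begin{proof}
Now $G(u,0)=0$, and $w=r\eta/\Lambda$ does not depend on $u$. So the $u$ derivatives of $\Lambda G(u,w)$ are $O(r|\eta|)$. For small $r$, $(2.8)$ gives the first estimate, and we also have
\[ |\Psi_{uu}|+|\Psi_{uuu}|\gtrsim\mu+|\eta|,\qquad|\Psi_{uu\eta}|=|\rho''+O(r)|\sim1. \tag{2.10}\]
Hence $\Psi_{uu}(u,\cdot)$ has a unique zero $\eta=g(u)$, with $|g|\lesssim\mu$ and $|\Psi_{uu}|\sim|\eta-g(u)|$. If $\mu=0$ then $g=0$. If $\mu>0$ then $g'=-\Psi_{uuu}/\Psi_{uu\eta}$ never vanishes, by $(2.10)$. In either case $g$ is monotone.

Write $\widetilde M=\sum_{n\ge0}\widetilde M_n$, using smooth cutoffs to $|\eta-g(u)|\sim2^n$ for $n\ge1$ and to $|\eta-g(u)|\lesssim1$ for $n=0$. For fixed $\eta$, each cutoff has total variation $O(1)$ in $u$ and is supported in at most two intervals. Lemma 2.1 (or the trivial bound if $n=0$) and Fourier inversion in $\eta$ give, respectively,
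\[ [M_n]_0\lesssim r\Lambda^{-1/2}2^{-n/2},\qquad[M_n]_1\lesssim\sup_u\int|\widetilde M_n|\,d\eta\lesssim r\Lambda^{-1/2}2^n. \]
Therefore $[M_n]_{1/3}\lesssim r\Lambda^{-1/2}$. Let $K=C(\mu+\Lambda/r)$ with $C$ large. If $2^n>K$, then $|w|\gtrsim2^n/K$ on the support of $\widetilde M_n$, and by $(2.6)$ the bound for $[M_n]_1$ improves by the factor $(K/2^n)^2$. Adding over $n$ proves the lemma.
\end{proof}

\subsection{The decomposition near the curve.}

Put $x=(2^{-j}u,2^{-jm}z)$ and $S(u,z)=\lambda\phi(x)$. Let $M^j(u,z)$ be the function $e^{i\lambda\phi}\chi\zeta\,\chi_1(2^jx_1)$ written in the variables $(u,z)$, and let $D'$ be the set corresponding to $D_j$. We may assume $j$ is as large as we like, by shrinking the support of $\chi$.

We fix a small dyadic constant $r_0$, much smaller than $4^{-m}c_0$, and take $c_1=2^{-m-2}r_0$. Then $|z-bu^m|\le r_0/2$ on the support of $M^j$.

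\begin{lemma}
Suppose $\lambda_j\ge r_0^{-2}$. Then $M^j$ is a sum of $O(\log\lambda)$ multipliers $M$. For each of them there are numbers $t>0$ and $Q\ge1$ such that $|S|\lesssim Q$ on a subset of $D'$ of measure $\gtrsim t$, and
\[ [M]_0\lesssim tQ^{-1/d},\qquad[M]_{1/3}\lessapprox tQ^{-1/B}. \tag{2.11}\]
\end{lemma}

\begin{proof}
If $f$ is a nonzero convergent Puiseux series of order $n$, then
\[ f(2^{-j}u)/f(2^{-j})\to u^n\ \text{ in }C^\infty([\tfrac14,4])\ \text{ as }j\to\infty. \tag{2.12}\]
We will apply this to only finitely many series.

Let $q(x_1)=bx_1^m+o(x_1^m)$ be a real Puiseux series, and put $\rho(u)=2^{jm}q(2^{-j}u)$. The series $\phi(x_1,q(x_1))$ and $\partial_2\phi(x_1,q(x_1))$ have orders $n_0\ge N>m$ and $n_1\ge N-m>0$. So we can write
\[ S(u,\rho(u))=\mu\beta_0(u),\qquad S_z(u,\rho(u))=\gamma\beta_1(u),\qquad0\le\mu,\gamma\lesssim\lambda_j, \tag{2.13}\]
where $\rho\to bu^m$, $\beta_0\to\pm u^{n_0}$ and $\beta_1\to\pm u^{n_1}$ as $j\to\infty$. If one of the two series is zero, we take its coefficient $\mu$ or $\gamma$ to be zero and the corresponding $\beta_i$ to be $u^{m+1}$. Because $n_0>m\ge2$ and $n_1>0$, the first three conditions in $(2.5)$ hold for large $j$.

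\medskip
\noindent{\it The case $B=2$.} Apply the implicit function theorem to $x_1^{m-N}\partial_2\phi(x_1,x_1^m(b+w))$. It provides a real analytic $q=bx_1^m+o(x_1^m)$ with $\partial_2\phi(x_1,q(x_1))=0$, and for this $q$ we have $\gamma=0$. Then $M^j$ has the form $(2.4)$ with $r=r_0$, $\Lambda=\lambda_jr_0^2$, $\nu=0$, $J=[-2,2]$ and $F(u,0)=F_v(u,0)=0$. By $(2.2)$ the bounds on $F$ do not depend on $r_0$, so Lemma 2.6 applies if $r_0$ is small enough.

Take $M=M^j$, $Q=1+\mu$ and $t=(Q/\lambda_j)^{1/2}\lesssim1$. For a small constant $c$, the strip $|z-\rho(u)|\le ct$, $\frac12\le u\le2$, lies in $D'$, and $|S|\lesssim\mu+\lambda_jt^2\lesssim Q$ there. Lemma 2.6 gives $[M]_0\lesssim tQ^{-5/6}$ and $[M]_{1/3}\lessapprox tQ^{-1/2}$. Since $1/d\le\frac34$ by $(1.5)$, we have $(2.11)$.

\medskip
\noindent{\it The case $B\ge3$.} Now $d\ge2$ by $(1.5)$. Let $z_l(u)=2^{jm}q_l(2^{-j}u)$ be the rescaled roots from $(2.2)$, and let $\rho_l={\rm Re}\,z_l$. For dyadic $r$ put
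\[ Z_r(u,z)=1-\prod_{l=1}^{B-2}\Big(1-\chi_0\Big(\frac{z-\rho_l(u)}r\Big)\Big). \]
Then $Z_{r_0}=1$ on the support of $M^j$. With a dyadic $r_1\sim\lambda_j^{-1}$ we have
\[ M^j=M^jZ_{r_1}+\sum_{r_1\le r<r_0}M^j(Z_{2r}-Z_r). \]
The first term is bounded and its support has measure $O(\lambda_j^{-1})$. Its norm $[\,\cdot\,]_\theta$ is thus $O(\lambda_j^{-(1-\theta)})$, and it satisfies the lemma with $t=1$ and $Q=\lambda_j$.

On the support of $Z_{2r}-Z_r$ we have $r\le\min_l|z-\rho_l|\le4r$. On this set the functions
\[ \chi_0\Big(\frac{z-\rho_i}{4r}\Big)\prod_{l<i}\Big(1-\chi_0\Big(\frac{z-\rho_l}{4r}\Big)\Big),\qquad1\le i\le B-2, \]
add up to 1. Let $M$ be the product of $M^j(Z_{2r}-Z_r)$ with the $i$th of them. We take $q={\rm Re}\,q_i$, so that $\rho=\rho_i$, and we write $z=\rho(u)+rv$. Then $|v|\le8$ on the support of $M$.

We check that $M$ is of the type $(2.4)$. By $(2.12)$, each $(\rho-\rho_l)/r$ either has bounded derivatives of all orders, or is so large that the cutoffs involving $\rho_l$ are constant for $|v|\le20$. So the amplitude has bounded derivatives in $(u,v)$. Put
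\[ \delta_l=|\rho(1)-z_l(1)|,\qquad E(t)=\lambda_jt^2\prod_{l=1}^{B-2}(t+\delta_l). \]
By $(2.13)$,
\[ S(u,\rho(u)+rv)=\mu\beta_0(u)+\gamma r\beta_1(u)v+E(r)F(u,v), \]
where $F(u,0)=F_v(u,0)=0$, and by $(2.2)$,
\[ F_{vv}=u^{N-mB}\,U_2\prod_{l=1}^{B-2}\frac{\rho(u)-z_l(u)+rv}{r+\delta_l}. \]
It follows from $(2.12)$ that $F$ has bounded derivatives for $|v|\le20$. On the support of $M$ we have both $|z-z_l|\ge r$ and $|z-z_l|\ge|\rho-z_l|-8r$. Hence $|z-z_l|\gtrsim r+\delta_l$ and $|F_{vv}|\gtrsim1$ there. After a partition of unity in $(u,v)$ with $O(1)$ terms, $M$ has the form $(2.4)$ with
\[ \nu=\gamma r,\qquad\Lambda=\max(1,E(r)). \]
(If $E(r)<1$, we use $v^2$ in place of $F$ and put $e^{i(E(r)F-v^2)}$ into the amplitude.)

Let $t$ be the smallest number with $t\ge r$ and
\[ E(t)\ge\max(1,\gamma t,\mu), \]
and let $Q=E(t)$. We have $t\lesssim1$, because $E(t)\ge\lambda_jt^B$ and $1,\gamma,\mu\lesssim\lambda_j$. For a small constant $c$ the strip $|z-\rho(u)|\le ct$, $\frac12\le u\le2$, lies in $D'$. On it Taylor's formula gives $|S|\lesssim\mu+\gamma t+E(t)\le3Q$.

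The function $E(t)$ increases and $E(t)/t^B$ does not increase. So $\max(1,(r/t)^BQ)\le\Lambda\le Q$, which implies
\[ r\Lambda^{-\beta}\le tQ^{-\min(\beta,1/B)}\qquad\text{for all }\beta>0. \tag{2.14}\]
With $\beta=\frac13\ge\frac1B$, Lemma 2.5 and $(2.14)$ give the second estimate in $(2.11)$. For the first estimate, the minimality of $t$ leaves four possibilities, and in each we apply Lemma 2.5.

If $Q=1$, then $[M]_0\lesssim r\le t$.

If $t=r$, then $\Lambda=Q$ and $[M]_0\lesssim tQ^{-1/2}$.

If $Q=\gamma t$, then $[M]_0\lesssim r\Lambda^{1/2}/\nu=t\Lambda^{1/2}/Q\le tQ^{-1/2}$.

If $Q=\mu$, then $[M]_0\lesssim r\Lambda^{-1/6}Q^{-1/3}\le tQ^{-\min(1/2,\,1/3+1/B)}$ by $(2.14)$.

\noindent Finally $\frac1d\le\frac12$, and $\frac1d\le\frac3{2B}\le\frac13+\frac1B$ by $(1.5)$. So $[M]_0\lesssim tQ^{-1/d}$ in all four cases.
\end{proof}

\subsection{Completing the proof of part 1 of Theorem 1.1.}

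By Lemma 2.3, $(1.6)$ and scaling, $(2.1)$ will follow if for each $0<\sigma<s(\theta)$ we show that
\[ \sum_j2^{-j(1+m)(1-\theta)}[M^j]_\theta\lessapprox\lambda^{-\sigma}. \tag{2.15}\]
If $\lambda_j<r_0^{-2}$, then $M^j$ has bounded support and bounded derivatives, so $[M^j]_\theta\lesssim1$. These $j$ contribute $O(\lambda^{-(1-\theta)/d})$ to $(2.15)$, which is enough by $(1.6)$.

There are $O(\log\lambda)$ other values of $j$. Fix one, and let $M$, $t$ and $Q$ be as in Lemma 2.7. Since $\frac1B\ge\frac2{3d}$ and $0\le\theta\le\frac13$, interpolating the two estimates in $(2.11)$ gives
\[ [M]_\theta\lessapprox tQ^{-(1-\theta)/d}\le tQ^{-\sigma}. \]
On the other hand, $|\phi|\lesssim Q/\lambda$ on a subset of $D_j$ of measure $\gtrsim2^{-j(1+m)}t$. So by Lemma 2.4,
\[ 2^{-j(1+m)}\,t\,(Q/\lambda)^{-\sigma}\lesssim2^{-j(1+m)\theta}. \]
Together these yield $2^{-j(1+m)(1-\theta)}[M]_\theta\lessapprox\lambda^{-\sigma}$. There are $O(\log^2\lambda)$ such terms, so $(2.15)$ holds. This proves $(1.4)$, and with it part 1 of Theorem 1.1.

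\section{The proof of part 2 of Theorem 1.1.}

We test $T$ on Knapp-type functions. We then pass from oscillatory integrals to sublevel sets by integrating in the frequency parameter, in the manner of Section 3 of [G].

Assume $T$ is bounded and put $\sigma_0=3(1-\theta)-k$. We must show that $\sigma_0\le s(\theta)$, so we may suppose $\sigma_0>0$. Let $V$ be a small disc centered at $0\in\R^2$. Let $a_1\in C_c^\infty$ be supported in a cone on which $a$ is nonzero for large $|\xi|$, with $a_1=1$ where $\frac12\le\xi_3\le2$ and $\xi'/\xi_3\in2V$. By scaling and the homogeneity of $a$,
\[ [e^{i\lambda\varphi}a_1]_\theta\lesssim\lambda^{-\sigma_0},\qquad\lambda\ge1. \tag{3.1}\]

Let $R\subset V$ be a rectangle centered at the origin. Let $\chi_R\ge0$ be a fixed bump function composed with a linear map, so that $\chi_R=1$ on $R$ and $\chi_R=0$ off $2R$. Let $g$ be smooth and supported in $[\frac12,2]$, and let $g_1\in C_c^\infty(0,\infty)$ equal 1 on that interval. Define
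\[ \hat f_1(\xi)=e^{-i\lambda\xi_3}\chi_R(\xi'/\xi_3)\,\xi_3^{-2}g(\xi_3),\qquad\hat f_2(\xi)=\chi_R(\xi'/\xi_3)\,g_1(\xi_3). \]
A linear change of the $\xi'$ variables shows that $\|f_1\|_p$ and $\|f_2\|_p$ are $O(|R|^{1/p'})$. Applying the operator in $(3.1)$ to $f_1$ and pairing with $f_2$, we get
\[ \Big|\iint e^{i\lambda t\phi(x)}\chi_R(x)^2g(t)\,dx\,dt\Big|\lesssim\lambda^{-\sigma_0}|R|^\theta. \tag{3.2}\]
The constant depends on $g$ only through bounds for finitely many derivatives. By conjugation, $(3.2)$ also holds with $-\phi$ in place of $\phi$.

Choose $H\in C_c^\infty(\R)$ such that $\int e^{i\tau y}H(\tau)\,d\tau$ is nonnegative for all $y$ and at least 1 for $|y|\le1$. For $0<\epsilon<1$,
\[ |\{x\in R:|\phi(x)|<\epsilon\}|\le\iint e^{i\tau\phi(x)}\,\epsilon H(\epsilon\tau)\,\chi_R(x)^2\,dx\,d\tau. \]
Split the $\tau$ integral smoothly into the part $|\tau|\lesssim1$ and the dyadic parts $\pm\tau\sim\lambda$ with $1\le\lambda\lesssim1/\epsilon$. The first part is $O(\epsilon|R|)$. Each of the others is $O(\epsilon\lambda^{1-\sigma_0}|R|^\theta)$, by $(3.2)$ with $g(t)=H(\pm\epsilon\lambda t)\chi_1(t)$. Hence $(1.7)$ holds for every $\sigma<\min(\sigma_0,1)$.

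Next we show that $(1.7)$ forces $\sigma\le s(\theta)$. In Case I, take a line $\kappa_1i+\kappa_2j=1$ supporting the Newton polygon at $(h,h)$, so that $\kappa_1,\kappa_2\ge0$ and $\kappa_1+\kappa_2=1/h$. If $c$ is small, then $|\phi|<\epsilon$ on all of the rectangle $R=\{|x_1|\le c\epsilon^{\kappa_1},\ |x_2|\le c\epsilon^{\kappa_2}\}$, whose area is comparable to $\epsilon^{1/h}$. Letting $\epsilon\to0$ in $(1.7)$ gives $\sigma\le(1-\theta)/h$.

In Case II, fix $\alpha\ge m$ and let $\delta$ be small. The set $\{|x_1|\le\delta,\ |x_2-\psi(x_1)|\le\delta^\alpha\}$ has area $4\delta^{1+\alpha}$, and on it $|\phi|\lesssim\delta^{N(\alpha)}$. It lies in a rectangle centered at the origin of area $O(\delta^{1+m})$. So $(1.7)$ gives
\[ \delta^{1+\alpha}\lesssim\delta^{\sigma N(\alpha)+\theta(1+m)}. \]
Letting $\delta\to0$ and taking the infimum over $\alpha$, we obtain $\sigma\le s(\theta)$.

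We conclude that $\min(\sigma_0,1)\le s(\theta)$, which finishes the proof unless $s(\theta)=1$. By $(1.6)$, that happens only when $\theta=0$ and $h=1$. In that case the Hessian of $\phi$ at the origin is nondegenerate. Stationary phase then shows that for fixed $R$ and fixed nonzero $g\ge0$, the left side of $(3.2)$ is comparable to $\lambda^{-1}$ for large $\lambda$. So $\sigma_0\le1=s(0)$, and part 2 of Theorem 1.1 is proved.

Combining this argument with part 1 shows that $(1.7)$ holds for all $\sigma<s(\theta)$ and for no $\sigma>s(\theta)$, as stated in Section 1. Finally, suppose $(1.4)$ holds for some $\sigma$ and some $\chi$ with $\chi(0)\ne0$. Then it holds for every cutoff with small enough support. By Section 2.1, the operator $T$ with phase $(1.2)$ and amplitude supported in a narrow cone is bounded for all $k>3(1-\theta)-\sigma$. Part 2 of Theorem 1.1 gives $\sigma\le s(\theta)$, which is the last assertion of Theorem 1.2.

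\section{References.}

\setlength{\parskip}{0.3em}

\noindent [AI] I. Akramov, I. A. Ikromov, {\it Sharp estimates for convolution operators associated to hypersurfaces in $\R^3$ with height $h\le2$}, preprint, 2024.

\noindent [BD] J. Bourgain, C. Demeter, {\it The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) {\bf 182} (2015), 351--389.

\noindent [Br] P. Brenner, {\it On $L_p-L_{p'}$ estimates for the wave-equation}, Math. Z. {\bf 145} (1975), 251--254.

\noindent [G] M. Greenblatt, {\it $L^p$ Sobolev regularity for a class of Radon and Radon-like transforms of various codimension}, J. Fourier Anal. Appl. {\bf 25} (2019).

\noindent [II] I. A. Ikromov, D. I. Ikromova, {\it On the sharp estimates for convolution operators with oscillatory kernel}, J. Fourier Anal. Appl. {\bf 30} (2024).

\noindent [IM1] I. A. Ikromov, D. M\"uller, {\it On adapted coordinate systems}, Trans. Amer. Math. Soc. {\bf 363} (2011), 2821--2848.

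\noindent [IM2] I. A. Ikromov, D. M\"uller, {\it Fourier restriction for hypersurfaces in three dimensions and Newton polyhedra}, Annals of Mathematics Studies 194, Princeton University Press, 2016.

\noindent [K] V. N. Karpushkin, {\it A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, J. Soviet Math. {\bf 35} (1986), 2809--2826.

\noindent [PS] D. H. Phong, E. M. Stein, {\it The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997), 105--152.

\noindent [St] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\noindent [Str] R. S. Strichartz, {\it Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. {\bf 148} (1970), 461--471.

\noindent [Su1] M. Sugimoto, {\it A priori estimates for higher order hyperbolic equations}, Math. Z. {\bf 215} (1994), 519--531.

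\noindent [Su2] M. Sugimoto, {\it Estimates for hyperbolic equations with non-convex characteristics}, Math. Z. {\bf 222} (1996), 521--531.

\noindent [Su3] M. Sugimoto, {\it Estimates for hyperbolic equations of space dimension 3}, J. Funct. Anal. {\bf 160} (1998), 382--407.

\noindent [V] A. N. Varchenko, {\it Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. {\bf 10} (1976), 175--196.

\end{document}
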